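# Finite-state independence from an arbitrary word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becher, Carton and Heiber proved that Lebesgue-almost every pair of infinite words is finite-state independent. We show that one word of the pair may be any fixed word of positive compression ratio. The other may be drawn from any ergodic measure of positive entropy, or from any measure that is uniform on windows of superlogarithmic length. The logarithmic threshold is sharp. We also prove a symmetry theorem for conditional compression and give three applications. Champernowne's and Stoneham's constants are independent. Every normal word has an independent normal companion computable from it in quasi-linear time. Nondeterministic compressors with an oracle are stronger than deterministic ones.

## 1. Introduction

Fix the alphabet $A=\{0,\dots,b-1\}$ with $b\ge2$. Logarithms and entropies are in base $b$ unless another base is shown. Let $\rho(x)$ be the finite-state compression ratio of an infinite word $x$, and let $\rho(x/y)$ be the ratio when $y$ is available as an oracle (see Section 2). Becher, Carton and Heiber [1] call $x$ and $y$ *finite-state independent* if $\rho(x),\rho(y)>0$ and

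$$\rho(x/y)=\rho(x),\qquad \rho(y/x)=\rho(y). \tag{$*$}$$

The automaton decides at each step which tape to read. This distinguishes the notion from the synchronous ones of [2, 3].

### Previous results

- The main theorem of [1] is that Lebesgue-almost every pair is independent. Its proof gives the first equality in $(*)$ for each *normal* $y$ and almost every $x$. That paper also constructs a normal word with $x_{2n}=x_n$, and asks whether nondeterministic compressors with an oracle achieve different ratios.
- Álvarez, Becher and Carton [4] characterized independence of normal words by selectors and shufflers. They computed an independent normal pair in doubly exponential time.
- Pulari [5] showed, using shufflers, that each *normal* word is independent of Lebesgue-almost every word. He also gave a greedy polynomial-time construction of an independent normal pair, and a computable independent companion for each computable normal word. Related results on selection, gambling and prediction by probabilistic automata are in [6, 7, 8].
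- For a finite set $\mathcal P$ of primes, the *Toeplitz measure* $\mu_{\mathcal P}$ chooses $x_d$ independently and uniformly when $d$ has no prime factor in $\mathcal P$, and sets $x_{pn}=x_n$ for $p\in\mathcal P$. Aistleitner, Becher and Carton [9] proved that $\mu_{\mathcal P}$-almost every word is normal; the case $\mathcal P=\{2\}$ is due to Shen (see [1]). They also showed that almost sure normality holds when slightly more than $\log\log n$ consecutive digits at position $n$ are independent and uniform.

### New results

Call a probability measure $\mu$ on $A^\omega$ *locally uniform* if there are disjoint finite intervals $I_1<I_2<\cdots$ such that:

- their union has density $1$;
- $|I_t|/\log\max I_t\to\infty$;
- the restriction of $x$ to each single $I_t$ is uniformly distributed under $\mu$.

The dependence between different intervals is arbitrary.

**Theorem 1.** *The following hold.*

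**(a)** *For every word $y$ and every shift-invariant probability measure $\mu$, $\mu$-almost every $x$ satisfies $(*)$.*

**(b)** *For every word $y$ and every locally uniform $\mu$, $\mu$-almost every $x$ is normal and satisfies $(*)$. Every Toeplitz measure $\mu_{\mathcal P}$ is locally uniform.*

**(c)** *For every constant $\kappa>0$, part (b) fails if the length condition is weakened to $|I_t|\ge\kappa\log\max I_t$. There are such a measure and a normal $y$ for which almost every $x$ is normal and has $\rho(x/y)<1$.*

For ergodic $\mu$, the ratio $\rho(x)$ almost surely equals the entropy (Lemma 2.4). So if $\mu$ is locally uniform, or ergodic with positive entropy, then **every $y$ with $\rho(y)>0$ is independent of $\mu$-almost every $x$**. The condition on $y$ is necessary by definition.

By Fubini's theorem, the independent pairs then have full $\mu\times\nu$ measure for every probability measure $\nu$ carried by $\{\rho>0\}$. The theorem of [1] is the case where both measures are Lebesgue measure. Another case is that almost every pair with $x_{2n}=x_n$ and $y_{2n}=y_n$ is independent.

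Call a word *steady* if each of its factors occurs with a positive limiting frequency. Normal words are steady. By Birkhoff's theorem, so is almost every word for any ergodic measure.

**Theorem 2 (symmetry).** *Let $x$ be steady and $y$ arbitrary. If $\rho(x/y)=\rho(x)$, then $\rho(y/x)=\rho(y)$. In particular, two normal words are independent if and only if $\rho(x/y)=1$.*

**Theorem 3 (classical constants).** *Let $c\ge2$ be coprime to $b$, and let $x$ be the base-$b$ expansion of the Stoneham number $\sum_{k\ge1}c^{-k}b^{-c^k}$. Let $y$ be the concatenation of the base-$b$ numerals of positive integers $a_1<a_2<\cdots$ with $a_m=m^{1+o(1)}$. Then $x$ and $y$ are independent normal words.*

For example, the decimal expansion of $\sum_{k\ge1} 3^{-k}10^{-3^k}$ is independent of Champernowne's word $123456789101112\cdots$, and also of the word of primes $23571113\cdots$.

**Theorem 4 (fast companions).** *There is an algorithm that maps every normal word $x$ to a normal word $y$ independent of $x$. It computes $y[1..n]$ from at most the first $n\log_2 n$ symbols of $x$, in time $n(\log n)^{O(1)}$.*

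Let $\rho_{\rm nd}$ be the conditional ratio for nondeterministic compressors, defined in Section 6. The last theorem answers the question of [1].

**Theorem 5.** *There are independent normal words $x,y$ with $\rho_{\rm nd}(x/y)=\rho_{\rm nd}(y/x)=0$.*

## 2. Preliminaries

An automaton has an input tape, an oracle tape and one initial state. Each state is an *input state* or an *oracle state*. A transition reads one symbol from the corresponding tape and writes a finite word. There is at most one transition for each state and symbol. This is the model of [4]. The model of [1] reduces to it by splitting transitions that read both tapes, which changes no ratio.

A run is *accepting* if it starts in the initial state, reads both tapes entirely and writes an infinite word. The automaton is a *compressor* if, for each oracle, distinct accepted inputs have distinct outputs.

Let $\rho_{\mathcal C}(x/y)$ be the lower limit of (symbols written)/(input symbols read) along the accepting run of $\mathcal C$ with input $x$ and oracle $y$. Then $\rho(x/y)$ is the infimum over compressors accepting this pair, and $\rho(x)$ is defined likewise without an oracle. We have $\rho(x/y)\le\rho(x)\le1$. It is known that $\rho(x)=1$ if and only if $x$ is normal; see [10].

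We always delete states that lie on no accepting run. We write $s$ for the number of states and $M$ for the maximal output length of a transition. A finite run has *label* $(u,v|w)$ if it reads $u$ from the input, reads $v$ from the oracle and writes $w$.

We use Kraft's inequality in this form: positive weights $p_i$ of total at most $1$ admit a prefix code with nonempty codewords of lengths at most $1-\log p_i$.

**Lemma 2.1.** *In a compressor, fix states $p,q$, words $v,w$ and an integer $m$. At most one $u\in A^m$ has a run from $p$ to $q$ with label $(u,v|w)$.*

*Proof.* Prepend a run from the initial state to $p$, and append the tail of an accepting run through $q$. Two different words $u$ would give different accepted inputs with the same oracle and output. ∎

The next lemma adapts the forward-word argument of [1].

**Lemma 2.2.** *Suppose one tape of an accepting run holds a steady word $z$. There is $K$ such that, whenever $n$ symbols of the other tape have been read, at most $K(n+1)$ symbols of $z$ have been read.*

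*Proof.* For a nonempty factor $f$ of $z$, let $S(f)$ be the set of states from which the automaton can read $f$ on that tape in $|f|$ consecutive transitions. Then $S(ff')\subseteq S(f)$. Choose $f$ with $|S(f)|$ minimal.

Suppose the run reads an occurrence of $f$ in consecutive transitions, starting in state $p$. Then $p\in S(f)=S(ff')$ for every continuation $ff'$ of that occurrence. By determinism the run never reads the other tape again, which is impossible.

So the run reads the other tape during every occurrence of $f$. Since $z$ is steady, its prefixes contain linearly many disjoint occurrences of $f$. ∎

The next two lemmas are versions of standard facts; compare [11, 12, 13].

**Lemma 2.3.** *Let $P$ be a nonnegative function of total mass at most $1$ on words of length at most $k$. Suppose $y=v_1v_2\cdots$, where $0\le|v_t|\le k$ and $P(v_t)>0$. Then*

$$\rho(y)\le\liminf_{T\to\infty}\frac{-\sum_{t\le T}\log P(v_t)}{|v_1\cdots v_T|}.$$

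*Proof.* Let $P^*(z)$ be the sum, over factorizations of $z$ into nonempty words of length at most $k$, of the product of their weights. The empty word has $P^*=1$. Induction on $n$ gives $\sum_{z\in A^n}P^*(z)\le1$.

Fix $L>2k$. For $V\in A^L$, let $R(V)$ be the sum of $P^*(z)$ over all decompositions $V=eze'$ with $|e|,|e'|<k$. Then $\sum_VR(V)\le b^{2k}$. So the words with $R(V)>0$ have a prefix code with lengths at most $2k+1-\log R(V)$.

Encode $y$ in blocks of length $L$ with this code. For each block $V$, the weight $R(V)$ is at least the product of $P(v_t)$ over the nonempty $v_t$ contained in that block. After $n=|v_1\cdots v_T|$ input symbols, the output therefore has length at most

$$-\sum_{t\le T}\log P(v_t)+(2k+1)n/L.$$

Divide by $n$, take the lower limit, and let $L\to\infty$. ∎

A *model of order $r$* consists of strictly positive distributions $\pi(\cdot\mid f)$ on $A$, one for each $f\in A^r$. Put

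$$\pi(u)=b^{-\min(r,|u|)}\prod_{r<i\le|u|}\pi\big(u[i]\mid u[i-r..i-1]\big).$$

This is a probability distribution on each $A^n$. Comparing factors gives, for any words $u_1,\dots,u_T$,

$$-\sum_{t\le T}\log\pi(u_t)\le-\log\pi(u_1\cdots u_T)+rT. \tag{1}$$

**Lemma 2.4.** *Let $x$ be steady, and let $h$ be the entropy of the invariant measure $\mu$ given by its factor frequencies. Then $\rho(x)=h$. Moreover, for each $\varepsilon>0$ there is a model $\pi$ with $-\log\pi(x[1..n])\le(h+\varepsilon)n$ for all large $n$.*

*Proof.* Take $\pi(a\mid f)=(1-\delta)\mu(fa)/\mu(f)+\delta/b$, using the uniform distribution if $\mu(f)=0$. The limit of $-\frac1n\log\pi(x[1..n])$ is at most $H_\mu(x_{r+1}\mid x_1,\dots,x_r)-\log(1-\delta)$. This is less than $h+\varepsilon$ for large $r$ and small $\delta$. Lemma 2.3 with $P=\pi$ on $A^k$, together with (1), gives $\rho(x)\le h+\varepsilon+r/k$. Hence $\rho(x)\le h$.

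Conversely, fix a compressor without oracle that accepts $x$. For a factor $u$ of length $k$, let $L(u)$ be the least output length of a run reading $u$. Lemma 2.1 gives $\sum_ub^{-L(u)}\le s^2(Mk+1)$. The output on $x[1..n]$ has length at least $\frac1k\sum_{i\le n-k+1}L(x[i..i+k-1])$. By Gibbs' inequality, the compression ratio is at least

$$\frac1k\sum_u\mu(u)L(u)\ge\frac{H_\mu(x_1,\dots,x_k)-\log\big(s^2(Mk+1)\big)}k .$$

The right side tends to $h$. ∎

Finally, let $B_k$ be a de Bruijn word of order $k$. It has length $b^k$ and, read cyclically, contains each word of length $r\le k$ exactly $b^{k-r}$ times. Counting full periods gives the following fact.

**(DB)** Suppose $y$ is a concatenation of stages, stage $m$ being a prefix of $B_{k_m}^\omega$. If $k_m\to\infty$ and $\sum_{i\le m}b^{k_i}$ is negligible compared with the total length of the first $m-1$ stages, then $y$ is normal.

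## 3. Proof of Theorem 2

We use the idea behind the Kolmogorov–Levin symmetry of information. A joint weight is split into a marginal, which compresses $y$ alone, and a conditional, which compresses $x$ given $y$.

Put $h=\rho(x)=\rho(x/y)$. Let $\mathcal C$ be a compressor accepting **input $y$ and oracle $x$**. Fix $\varepsilon>0$, a model $\pi$ of order $r$ as in Lemma 2.4, and an integer $k\ge2$.

For a run $\gamma$ of $k$ transitions, let $v(\gamma)$ be its input, $u(\gamma)$ its oracle word and $w(\gamma)$ its output. Since $|v(\gamma)|=k-|u(\gamma)|$, Lemma 2.1 and determinism show that $\gamma$ is determined by its two end states, $u(\gamma)$ and $w(\gamma)$. Hence

$$\sum_\gamma\pi(u(\gamma))\,b^{-|w(\gamma)|}\le Z:=s^2(k+1)(Mk+1).$$

Define

$$Q(\gamma)=\frac{\pi(u(\gamma))\,b^{-|w(\gamma)|}}Z,\qquad P(v)=\sum_{\gamma:\,v(\gamma)=v}Q(\gamma).$$

Cut the accepting run into pieces $\gamma_1,\gamma_2,\dots$ of $k$ transitions, with words $v_t,u_t,w_t$. Put $n_T=|v_1\cdots v_T|$ and $m_T=|u_1\cdots u_T|$. By the definition of $Q$,

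$$|w_t|=-\log P(v_t)-\log\frac{Q(\gamma_t)}{P(v_t)}+\log\pi(u_t)-\log Z. \tag{2}$$

We bound the sums of the first three terms for large $T$. First, Lemma 2.3 gives

$$-\sum_{t\le T}\log P(v_t)\ge(\rho(y)-\varepsilon)n_T.$$

Second, define an automaton $\mathcal D$ with **input $x$ and oracle $y$**. It simulates $\mathcal C$ with the tapes exchanged and remembers the current piece. At the end of a piece $\gamma$ with $v(\gamma)=v$, it writes $|v|$ using $\lceil\log(k+1)\rceil$ symbols. It then writes the codeword of $\gamma$ in a prefix code for the distribution $Q(\cdot)/P(v)$ on $\{\gamma':v(\gamma')=v\}$.

From the oracle and output of $\mathcal D$ one recovers $v_1,\gamma_1,v_2,\gamma_2,\dots$ in turn, and hence its input. So $\mathcal D$ is a compressor. Since $\rho(x/y)=h$,

$$-\sum_{t\le T}\log\frac{Q(\gamma_t)}{P(v_t)}\ge(h-\varepsilon)m_T-T\big(2+\log(k+1)\big).$$

Third, (1) gives $\sum_{t\le T}\log\pi(u_t)\ge-(h+\varepsilon)m_T-rT$.

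Summing (2), we obtain

$$\sum_{t\le T}|w_t|\ge(\rho(y)-\varepsilon)n_T-2\varepsilon m_T-T\big(r+O_{\mathcal C}(\log k)\big).$$

By Lemma 2.2, $kT=m_T+n_T\le K'n_T$ for large $T$, with $K'$ independent of $k$ and $\varepsilon$. The pieces have bounded length, so the compression ratio may be computed at their ends. Therefore

$$\rho_{\mathcal C}(y/x)\ge\rho(y)-\varepsilon-2\varepsilon K'-K'\,\frac{r+O_{\mathcal C}(\log k)}k.$$

Let $k\to\infty$ and then $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1

### Few reachable configurations

Fix a compressor $\mathcal C$ and an arbitrary oracle $y$. A *configuration* is a pair $(q,j)$, where $q$ is a state and $j$ is the number of oracle symbols read. For an accepted input $x$, let $c_n(x)$ be the configuration just before $x_{n+1}$ is read, and let $L_n(x)$ be the output length at that moment. Then $\rho_{\mathcal C}(x/y)=\liminf L_n(x)/n$.

In [1], normality of $y$ is used to get $j=O(n)$. For general $y$ there is no uniform bound on $j$ in terms of $n$. The *number* of possible configurations is nevertheless polynomial.

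**Lemma 4.1.** *The set $R_n=\{c_i(x): i\le n,\ x\text{ accepted}\}$ has at most $(b(n+1))^s$ elements.*

*Proof.* Consider the directed graph of configurations, placing $(q,j)$ in column $j$. A configuration with an input state has at most $b$ outgoing edges, all within its column. Give these edges cost $1$. A configuration with an oracle state has at most one outgoing edge, into the next column. Give it cost $0$.

The set $R_n$ is finite, because $c_i(x)$ depends only on $x[1..i]$. Its elements are input configurations at distance at most $n$ from the initial configuration. Take a finite shortest-path tree rooted there that contains $R_n$ and has all its leaves in $R_n$. Each directed path in this tree contains at most $n+1$ input configurations. Only input configurations can have more than one child.

We claim that a subtree with at most $w$ vertices in each column contains at most $(b(n+1))^w$ input configurations. For $w=0$ the subtree is empty.

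For $w\ge1$, take a path from the root of the subtree to a vertex in its rightmost column, and extend it to a leaf. This path meets every column occupied by the subtree. Removing it leaves at most $(b-1)(n+1)$ subtrees, each with at most $w-1$ vertices per column. By induction, the number of input configurations is at most

$$(n+1)+(b-1)(n+1)(b(n+1))^{w-1}\le(b(n+1))^w.$$

The whole tree has at most $s$ vertices per column, so the lemma follows. ∎

Fix $0\le i<n$. By Lemma 2.1, the word $x[i+1..n]$ is determined by $c_i(x)$, $c_n(x)$ and the output written between them. Thus, for every real $\lambda$,

$$\#\{x[i+1..n]: x\text{ accepted},\ L_n(x)-L_i(x)\le\lambda\}\le(b(n+1))^{2s}\,b^{\lambda+1}. \tag{3}$$

### Part (a)

There are countably many compressors, so $(*)$ is a Borel condition. By the ergodic decomposition we may assume that $\mu$ is ergodic, with entropy $h$. Almost every $x$ is steady with frequencies $\mu$, so $\rho(x)=h$ by Lemma 2.4.

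Fix $\mathcal C$ and $\varepsilon>0$. By (3) with $i=0$, the event

$$x\text{ is accepted},\qquad L_n(x)\le(h-2\varepsilon)n,\qquad \mu(x[1..n])\le b^{-(h-\varepsilon)n}$$

has probability at most $(b(n+1))^{2s}b^{1-\varepsilon n}$. By Borel–Cantelli, it almost surely occurs for only finitely many $n$. By the Shannon–McMillan–Breiman theorem, its last condition almost surely holds for all large $n$.

Hence $\rho_{\mathcal C}(x/y)\ge h-2\varepsilon$ for almost every accepted $x$. Taking all $\mathcal C$ and all rational $\varepsilon>0$ gives $\rho(x/y)=\rho(x)$ almost surely. Theorem 2 gives the other equality. ∎

### Part (b)

Subdivide the long intervals into pieces whose lengths are of the order of the square root of their position. This preserves local uniformity, so we may assume $|I_t|=O(\sqrt{\min I_t})$.

Fix $\mathcal C$ and $\varepsilon\in(0,1)$, and write $I_t=[i+1,n]$. By (3), the probability that $x$ is accepted and $L_n-L_i\le(1-\varepsilon)|I_t|$ is at most

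$$(b(n+1))^{2s}\,b^{1-\varepsilon|I_t|}.$$

This is at most $n^{-2}$ for large $t$. So almost surely only finitely many of these events occur.

The intervals contained in $[1,N]$ have total length $N-o(N)$. Hence $L_N\ge(1-\varepsilon)N-o(N)$ for almost every accepted $x$. It follows that $\rho(x/y)=1$ almost surely. Then $x$ is normal, and Theorem 2 gives $(*)$.

For $\mu_{\mathcal P}$, start from the intervals $[\lfloor t^{3/2}\rfloor,\lfloor(t+1)^{3/2}\rfloor)$. Those meeting $[1,N]$ have length $O(N^{1/3})$. The restriction of $x$ to an interval is uniform unless two of its positions have the same $\mathcal P$-free part $d$. In that case $d$ divides their difference, so $d=O(N^{1/3})$.

Only $O(N^{1/3}(\log N)^{|\mathcal P|})$ integers up to $2N$ have such a small $\mathcal P$-free part. The exceptional intervals therefore cover $O(N^{2/3}(\log N)^{|\mathcal P|})=o(N)$ positions up to $N$. Discarding them shows that $\mu_{\mathcal P}$ is locally uniform. ∎

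### Part (c)

Let stage $k$ of $y$ consist of $b^k$ copies of $B_k$. It ends at position $Y_k=\sum_{1\le i\le k}b^{2i}$. By (DB), $y$ is normal.

Choose independent $J_k$, uniform in $\{0,\dots,b^k-1\}$. Form $z$ from $y$ by replacing each of the first $J_k$ disjoint pairs $aa'$ of stage $k$ by the single symbol $a+1\bmod b$. Only a set of positions of density zero is affected, so $z$ is normal.

Put $S_k=J_1+\dots+J_k<2b^k$. Then

$$z_n=y_{n+S_k}\qquad\text{for } Y_{k-1}+b^k<n\le Y_k-2b^k,$$

and these positions $n+S_k$ lie in stage $k$. Since $S_k$ is uniform modulo $b^k$, any $k$ consecutive symbols of $z$ in this range are uniformly distributed.

Fix an integer $K>2\kappa$. Form $x$ by inserting $K-1$ fresh independent uniform symbols after each symbol of $z$, and let $\mu$ be the law of $x$. Tile the displayed ranges by intervals of length $k$, discarding remainders. The corresponding intervals $I$ of $x$ carry uniform words and cover a set of density $1$. They satisfy $|I|=Kk$ and $\log\max I\le2k+O(1)$. So all but finitely many have $|I|\ge\kappa\log\max I$, and we discard the others.

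Conditionally on $z$, the strong law of large numbers shows that the aligned blocks of $x$ of length $rK$ are equidistributed for every $r$. So $x$ is almost surely normal.

Now compress $x$ as follows. For each $K$-block, read one oracle symbol and compare it with the first symbol of the block. If they differ, read one more oracle symbol. This keeps the oracle head in step with the construction of $z$.

Treat the blocks in pairs. If both comparisons succeed, write $0$ and the other $2K-2$ symbols. Otherwise write $1$ and all $2K$ symbols. The output and oracle determine the input. Failed comparisons have density zero, so $\rho(x/y)\le1-1/(2K)$. ∎

## 5. Explicit independent words

Given a length $\ell$, write $x\langle i\rangle=x[i..i+\ell-1]$. The next criterion says that a word with few local repetitions cannot be compressed using a locally repetitive oracle.

**Proposition 5.1.** *Let $y$ be steady. Suppose there are integers $\ell=\ell(N)\to\infty$ and $W=W(N)$, with $\ell\le W\le N$, such that the following hold as $N\to\infty$.*

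**(X)** *At most $NWb^{-\ell+o(\ell)}$ ordered pairs $(i,i')\in[1,N]^2$ satisfy $|i-i'|<W$ and $x\langle i\rangle=x\langle i'\rangle$.*

**(Y)** *There is $H\subseteq[1,N]$ with $|H|=N-o(N)$ such that, uniformly over intervals $J$ of $W$ positions, the words $y\langle j\rangle$ with $j\in H\cap J$ take at most $b^{o(\ell)}$ values.*

*Then $\rho(x/y)=1$. Consequently $x$ is normal and $(*)$ holds.*

*Proof.* Suppose $\rho_{\mathcal C}(x/y)<1$. By Lemma 2.2, the proportion of transitions that read the input is eventually bounded away from zero. So there are $\varepsilon>0$ and infinitely many $N$ such that, in the first $N$ transitions, the input read is longer than the output written by at least $6\varepsilon N$. Take such an $N$, large.

The diagonal pairs in (X) force $W\ge b^{\ell-o(\ell)}$, so $\ell=o(N)$. Cut the first $N$ transitions into pieces of $\ell$ transitions, discarding the remainder.

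For a piece with label $(u,v|w)$, let $d$ be the number of oracle symbols it reads before reading a position in $H$. Put $d=|v|$ if it reads no such position. Call the piece *good* if

$$|u|-|w|\ge4\varepsilon\ell\qquad\text{and}\qquad d\le\varepsilon\ell.$$

The numbers $d$ sum to $o(N)$, so only $o(N/\ell)$ pieces fail the second condition. Pieces failing the first condition contribute at most $4\varepsilon N$ to $\sum(|u|-|w|)$, and any piece contributes at most $\ell$. Hence at least $\varepsilon N/\ell$ pieces are good. Mark the first $\lceil\varepsilon\ell\rceil$ input positions of each good piece. At least $\varepsilon^2N$ positions are marked.

Group the pieces into *epochs* of $\lfloor W/\ell\rfloor$ consecutive pieces, the last possibly shorter. There are at most $3N/W$ epochs. During each, either head reads at most $W$ symbols.

Fix an epoch. The oracle word $v$ of a good piece is determined by $|v|$, $d$, its first $d$ symbols and, if $d<|v|$, one of the words in (Y). So there are at most $b^{\varepsilon\ell+o(\ell)}$ possibilities for $v$. By Lemma 2.1, the number of possible input words $u$ of a given length $m\le\ell$ is at most

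$$s^2\cdot b^{\varepsilon\ell+o(\ell)}\cdot b^{m-4\varepsilon\ell+1}=b^{m-3\varepsilon\ell+o(\ell)}.$$

A marked position $i$ has some offset $e<\varepsilon\ell$ in its word $u$. The word $x\langle i\rangle$ consists of the last $m-e$ symbols of $u$ and $\ell-m+e$ further symbols. Summing over $m$ and $e$, we find that $x\langle i\rangle$ takes at most $b^{\ell-2\varepsilon\ell+o(\ell)}$ values on the marked positions of the epoch.

Classify the marked positions by their epoch and by $x\langle i\rangle$. By Cauchy–Schwarz, the number of ordered pairs in a common class is at least

$$\frac{(\varepsilon^2N)^2}{(3N/W)\,b^{\ell-2\varepsilon\ell+o(\ell)}}=NW\,b^{-\ell+2\varepsilon\ell-o(\ell)}.$$

All these pairs are counted in (X), a contradiction. The last assertion follows from Theorem 2. ∎

### Proof of Theorem 3

The Copeland–Erdős theorem [14] states that the concatenation of an increasing sequence with $a_m=m^{1+o(1)}$ is normal. So $y$ is normal. We check (X) and (Y) with

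$$\lambda=\log N,\qquad \ell=\lfloor\sqrt\lambda\rfloor,\qquad W=b^\ell=N^{o(1)}.$$

**Condition (Y).** Let $a_1,\dots,a_m$ be the numerals meeting the first $N$ positions. Since $m\le N$, we have $a_m\le N^{1+o(1)}$, so each has at most $2\lambda$ digits. At most $\sqrt N$ of them have at most $\lambda/2$ digits. Hence $m=O(N/\lambda)$.

Let $r\ge0$ be the least integer with $a_mb^{-r}\le N/W^2$. Then $r=o(\lambda)$. The *stem* of a numeral is what remains after deleting its last $r$ digits, and may be empty. Since $\lfloor a_i/b^r\rfloor$ is nondecreasing, the stem changes at most $N/W^2$ times among these numerals.

Let $H$ consist of the $j\le N$ such that $[j,j+\ell-1]$ lies inside one stem and none of these changes occurs at a numeral beginning in $(j,j+W]$. This excludes at most $m(r+\ell)+N/W=o(N)$ positions. In an interval of $W$ positions, all elements of $H$ lie in copies of the same stem. They give at most $2\lambda=b^{o(\ell)}$ words.

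**Condition (X).** There is a constant $\kappa=\kappa(b,c)$ such that

$$\gcd(b^d-1,c^k)\le\kappa d\qquad(d,k\ge1). \tag{4}$$

Indeed, for a prime $p\mid c$ put $\beta=b^{2(p-1)}$. Then $\beta\equiv1\pmod p$, and $\beta\equiv1\pmod 4$ if $p=2$. Lifting the exponent gives $v_p(b^d-1)\le v_p(\beta^d-1)=v_p(\beta-1)+v_p(d)$, which implies (4). In particular, the order of $b$ modulo $c^k$ is at least $c^k/\kappa$.

Let $\alpha$ be the Stoneham number. We use its usual approximation by power residues [15, 16]. For $k\ge1$ and $c^k\le i<c^{k+1}$,

$$b^i\alpha=\frac{b^{\,i-c^k}r_k}{c^k}+\theta_i,\qquad r_k=\sum_{j=1}^kc^{k-j}b^{c^k-c^j},\qquad0<\theta_i<c^{-k}.$$

Note that $r_k\equiv1\pmod c$. By the bound on the order of $b$, the residue $t_i=b^{\,i-c^k}r_k\bmod c^k$ takes each value $O(1)$ times in this range of $i$.

Suppose that $i$ and $i+d$ both lie in this range, that $0<d<W$, and that $x\langle i+1\rangle=x\langle i+d+1\rangle$. Writing $\|\cdot\|$ for distance to the nearest integer, we get

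$$\left\|\frac{t_i(b^d-1)}{c^k}\right\|\le\eta:=b^{-\ell}+c^{-k}.$$

Put $g=\gcd(b^d-1,c^k)\le\kappa W$. Multiplication by $b^d-1$ maps the residues modulo $c^k$ onto the multiples of $g$, hitting each $g$ times. So at most $2\eta c^k+g$ residues satisfy the inequality. For fixed $k$ and $d$, there are therefore $O(c^kb^{-\ell}+W)$ possible $i$.

Summing over $d<W$ and $c^k\le N$ gives $O(N+W^2\log N)$ pairs. Pairs with $i<c$, or with a power of $c$ in $(i,i+d]$, add $O(W^2\log N)$. The diagonal adds $N$. The total is $O(N)=O(NWb^{-\ell})$. Proposition 5.1 completes the proof. ∎

### Proof of Theorem 4

For $t\ge1$, let $\ell_t$ be the largest integer $\ell\in[1,\log t]$ such that every word of length $\ell$ occurs at most $2^{t+1}b^{-\ell}$ times in $x[1..2^t]$. Put $\ell_t=0$ if there is none. Normality of $x$ gives $\ell_t\to\infty$. For $m\ge1$ put

$$k_m=1+\Big\lfloor\min\big\{\sqrt{\ell_t}: m\le t\le m+\log_2m\big\}\Big\rfloor.$$

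Set $y_1=0$. Let stage $m$, namely $y[2^m..2^{m+1}-1]$, be a prefix of $B_{k_m}^\omega$. Since $k_m\to\infty$ and $b^{k_m}=O(m)$, the word $y$ is normal by (DB).

Computing $y[1..n]$ requires only those $\ell_t$ with $2^t\le n\log_2n$. Counting factors and constructing the de Bruijn words, which have length $O(\log n)$, takes time $n(\log n)^{O(1)}$.

Given a large $N$, put $t=\lceil\log_2N\rceil+1$, $\ell=\ell_t$ and $W=N$. Then $N+\ell\le2^t<4N$. Each word occurs at most $8Nb^{-\ell}$ times among $x\langle1\rangle,\dots,x\langle N\rangle$. This gives (X).

Put $g=\lfloor\min(\ell,\frac12\log_2t)\rfloor$, so that $g\to\infty$. If $t-g\le m\le t$, then $t\le m+\log_2m$, and hence $k_m\le1+\sqrt\ell$.

Let $H$ consist of the $j\in[2^{t-g},N]$ such that $[j,j+\ell-1]$ lies in one stage. This excludes at most $4N2^{-g}+g\ell=o(N)$ positions. On $H$, the word $y\langle j\rangle$ takes at most $(g+1)b^{1+\sqrt\ell}=b^{o(\ell)}$ values. This gives (Y), and Proposition 5.1 applies. ∎

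## 6. Proof of Theorem 5

A *nondeterministic compressor* is a three-tape automaton, with no determinism requirement, in which the oracle and output of an accepting run determine its input. Let $\rho_{\rm nd}(x/y)$ be the infimum of the compression ratios of accepting runs on $(x,y)$ in such automata. Without an oracle, these automata cannot compress any normal word [17].

Let $y$ be uniformly random. For $m\ge2$ put

$$T_m=2^{2^m},\qquad d_m=\lfloor T_m^{9/10}\rfloor,\qquad Z_m=[T_m,mT_m].$$

Set $x_i=y_{i+d_m}$ for $i\in Z_m$, and let all other $x_i$ be fresh independent uniform symbols. No symbol of $y$ is copied twice, so $x$ is also uniformly distributed. Both words are almost surely normal.

**Nondeterministic compression.** Fix $k$. Consider the automaton that repeatedly chooses one of three instructions:

- read an input symbol $a$ and write $00a$;
- read an oracle symbol and write $01$;
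- read the same word of length $k$ from both tapes and write $1$.

Its output and oracle determine its input. Before each $Z_m$, use the first two instructions to align the heads. Then use the third for as long as it stays within $Z_m$. At that point the run has read at least $mT_m-k$ input symbols and written at most $mT_m/k+O(T_m)$ symbols. Hence $\rho_{\rm nd}(x/y)\le1/k$ for every $k$. Exchanging the tapes gives $\rho_{\rm nd}(y/x)=0$ in the same way.

**Deterministic incompressibility.** Fix a deterministic compressor $\mathcal C$, and send its missing transitions to a sink state. Consider a triple $(q,i,j)$, consisting of a state and the numbers of symbols read from the two tapes. Its *time* is $\tau=i+j\ge1$. Its *piece* is the run of $\ell=\lceil\sqrt\tau\rceil$ transitions starting there.

Say the triple is *linked through $m$* if $[i+1,i+\ell]$ meets $Z_m$ and $|j-i-d_m|<\ell$. Call it *free* if it is linked through no $m$.

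For a free triple, the words $x[i+1..i+\ell]$ and $y[j+1..j+\ell]$ are independent and uniform. So the states of its piece follow a fixed finite Markov chain. For a recurrent class $R$ of this chain, let $\alpha_R$ be the stationary mass of its oracle states minus that of its input states.

For some constant $c>0$, with probability $1-O(e^{-c\ell^{1/3}})$ the piece of a free triple has these properties:

1. It ends in a recurrent class.
2. If it starts in a recurrent class $R$, it changes $j-i$ by $\alpha_R\ell$, up to an error of at most $\ell^{2/3}$.
3. If it avoids the sink, its label $(u,v|w)$ satisfies $|w|\ge|u|-\ell^{2/3}$.

Property 1 follows from the exponential tail of the absorption time. For property 2, let $\Pi$ be the transition matrix on $R$, and let $f$ be $1$ on oracle states and $-1$ on input states. Solve $g-\Pi g=f-\alpha_R$. Then $\sum_t(f(q_t)-\alpha_R)$ differs by $O(1)$ from a martingale with bounded increments, and Azuma's inequality applies. For property 3, each run of length $\ell$ from $q$ has probability $b^{-\ell}$. By Lemma 2.1, at most $s(\ell+1)b^{\ell-\ell^{2/3}+1}$ runs violate it.

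There are $O(\tau)$ triples of time $\tau$. By Borel–Cantelli, almost surely all but finitely many free triples have properties 1–3. Fix such an outcome with $y$ normal, and suppose $\mathcal C$ accepts $(x,y)$. Cut its run into successive pieces, starting at time $1$. By Lemma 2.2, $\tau=O(i+1)$ along the run.

We claim that for large $m$ no cut is linked through $m$. Otherwise let $\tau$ be the time of the first such cut. Then $T_m/2\le\tau=O(mT_m)$. Let $\sigma$ be the time of the first cut with $i\ge(m-1)T_{m-1}$. Then $\sigma=O(m\sqrt{T_m})$.

All cuts with times in $[\sigma,\tau)$ are free. They are past the earlier zones, too early for the later zones, and not linked through $m$. After the first of these pieces, the run lies in a recurrent class $R$. There are $O(\sqrt\tau)$ pieces before time $\tau$, so property 2 gives, at time $\tau$,

$$j-i=\alpha_R\tau+O(\sigma+\tau^{5/6})=\alpha_R\tau+o(d_m).$$

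Being linked gives $j-i=d_m+o(d_m)$. Hence $\alpha_R\tau=(1+o(1))d_m$. This is impossible for large $m$, because $\alpha_R$ belongs to a fixed finite set and $d_m=o(\tau)$. The claim follows.

So all but finitely many cuts are free. By property 3, the output at time $\tau$ has length at least $i-O(\tau^{5/6})=i-o(i)$. Hence $\rho_{\mathcal C}(x/y)\ge1$. There are countably many compressors, so $\rho(x/y)=1$ almost surely. By Theorem 2, $x$ and $y$ are almost surely independent. ∎

## References

1. V. Becher, O. Carton, P. A. Heiber. Finite-state independence. *Theory Comput. Syst.* 62 (2018), 1555–1572.
2. S. Nandakumar, S. Pulari, Akhil S. Finite-state relative dimension, dimensions of A. P. subsequences and a finite-state van Lambalgen's theorem. arXiv:2305.06570.
3. A. Shen. Conditional normality and finite-state dimensions revisited. arXiv:2403.01534.
4. N. Álvarez, V. Becher, O. Carton. Finite-state independence and normal sequences. *J. Comput. Syst. Sci.* 103 (2019), 1–17.
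5. S. Pulari. Efficient constructions of finite-state independent normal pairs. arXiv:2602.23030.
6. U. Léchine, T. Seiller, J. G. Simonsen. Agafonov's theorem for probabilistic selectors. MFCS 2024.
7. L. Bienvenu, H. Gimbert, S. Pulari. The Agafonov and Schnorr–Stimm theorems for probabilistic automata. FSTTCS 2025; arXiv:2502.12307.
8. S. Cifuentes, S. Figueira, A. Bendersky, M. Moron. Probabilistic, quantum, and counter automata cannot beat deterministic automata at predicting sequences. arXiv:2612.03834.
9. C. Aistleitner, V. Becher, O. Carton. Normal numbers with digit dependencies. *Trans. Amer. Math. Soc.* 372 (2019); arXiv:1804.02844.
10. V. Becher, P. A. Heiber. Normal numbers and finite automata. *Theoret. Comput. Sci.* 477 (2013).
11. J. Ziv, A. Lempel. Compression of individual sequences via variable-rate coding. *IEEE Trans. Inform. Theory* 24 (1978).
12. D. Doty, P. Moser. Finite-state dimension and lossy decompressors. arXiv:cs/0609096.
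13. A. Kozachinskiy, A. Shen. Automatic Kolmogorov complexity, normality and finite state dimension revisited. arXiv:1701.09060.
14. A. H. Copeland, P. Erdős. Note on normal numbers. *Bull. Amer. Math. Soc.* 52 (1946).
15. R. G. Stoneham. On absolute $(j,\varepsilon)$-normality in the rational fractions with applications to normal numbers. *Acta Arith.* 22 (1973).
16. D. H. Bailey, R. E. Crandall. Random generators and normal numbers. *Experiment. Math.* 11 (2002).
17. V. Becher, O. Carton, P. A. Heiber. Normality and automata. *J. Comput. Syst. Sci.* 81 (2015), 1592–1613.
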